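\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Critical window and re-entrant delocalisation\\ for random height functions on Bienaymé trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

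\begin{document}

\maketitle

\begin{abstract}
Take a supercritical Bienaymé tree with mean offspring $m$, cut it at generation $n$, and pin an integer-valued height function to zero at each leaf with probability $p_n$. Aru and Blanc found a phase transition for the height at the root at $p_n\asymp n/m^n$, and proved localisation above this threshold for $\pm1$ steps. We determine what remains true for a general symmetric step distribution. Assuming only a finite variance, we prove a Gaussian local limit theorem below the threshold, and localisation with an explicit limit law throughout the critical window. Above the window, localisation is false in general. For bounded steps the root height is at most of order $\log(m^np_n/n)$, and we construct a model in which it has exactly this order. In this model, the root lies at a distance of order $n$ from zero when all the leaves are pinned.
\end{abstract}

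\section*{Introduction and main results}

This paper concerns a gradient model on a random tree whose boundary condition is imposed on a sparse random set of leaves. Aru and Blanc \cite{AB} introduced this setting and located a localisation/delocalisation transition. Their proof of localisation is confined to $\pm1$ steps, because it goes through a correlation inequality. We ask which parts of the phase diagram are independent of the step distribution.

\paragraph{The model.}
Let $\T$ be a Bienaymé tree with root $\varnothing$. As in \cite{AB}, its offspring distribution $\mu$ satisfies $\mu(0)=0$, has mean $m>1$ and has a finite second moment. Each vertex of generation $n$ is \emph{pinned} independently with probability $p_n\in{]0,1]}$. We denote by $N_n$ the number of pinned vertices, and all statements about heights are made conditionally on $N_n\geq1$.

Let $\nu$ be a symmetric probability measure on $\Z$ with variance $\sigma^2\in{]0,\infty[}$. Given the tree and the pinned vertices, $H_n$ is a random function from $\{u\in\T:|u|\leq n\}$ to $\Z$ which vanishes at the pinned vertices. The probability of such a function $h$ is proportional to the product of $\nu(h_v-h_u)$ over all edges $uv$. We write $\pi_n$ for the quenched law of $H_n(\varnothing)$ and $V_n$ for its variance. Fix a point $s$ in the support of $\nu$, and let $d$ be the span of $\nu$, that is, the largest integer with $\nu(s+d\Z)=1$. Then $\pi_n$ is carried by $\LL_n=ns+d\Z$, which depends only on the parity of $n$. The relevant parameter is
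\[\lambda_n=\frac{m^np_n}{n}.\]

\paragraph{The theorem of Aru and Blanc.}
Theorem 1 of \cite{AB} has two parts. If $\nu$ has finite support and $\lambda_n\to0$, the quenched law of $\sqrt{N_n/n}\,H_n(\varnothing)$ converges weakly to $\mathcal N(0,\sigma^2)$, in probability. If $\nu$ is uniform on $\{-1,1\}$ and $\inf_n\lambda_n>0$, the sequence $(V_n)$ is tight. As noted in \cite{AB}, the resistance bounds of Heller and Spinka \cite{HS} give the same localisation when $\nu$ is uniform on $\llbracket-L,L\rrbracket$. It is natural to expect localisation for every finitely supported symmetric $\nu$. We prove that this holds when $\lambda_n$ stays bounded, and that it can fail however slowly $\lambda_n$ tends to infinity.

\paragraph{Main result for general step distributions.}
Let $(S_u)_{u\in\T}$ be the branching random walk on $\T$ with $S_\varnothing=0$ and independent steps of law $\nu$. We use $\bE$ for expectations in which the tree and the pinned vertices are kept fixed. For $u\in\T$, let
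\[W_u=\lim_{n\to\infty}m^{-n}\,\#\{w\in\T:w\succeq u,\ |w|=n\},\]
where $w\succeq u$ means that $w$ is $u$ or a descendant of $u$. Almost surely, these limits exist and lie in $]0,\infty[$. For $\lambda>0$, $K\geq1$ and $y\in\Z$, set
\[\Psi_\lambda^K(y)=\bE\bigg[\exp\bigg(-\frac{\lambda}{2\sigma^2}\sum_{|w|=K}W_w\,(y+S_w)^2\bigg)\bigg].\]

\begin{thm}\label{thm:main}
Let $\nu$ be any symmetric probability measure on $\Z$ with variance $\sigma^2\in{]0,\infty[}$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Below the window.} If $\lambda_n\to0$, then $a_n=N_n/(\sigma^2n)\to0$ in probability, and
\[\sum_{y\in\LL_n}\left|\pi_n(y)-d\sqrt{\frac{a_n}{2\pi}}\,e^{-a_ny^2/2}\right|\longrightarrow0\quad\text{in probability.}\]
\item \emph{In the window.} For each $\lambda\in{]0,\infty[}$, the limit $\Psi_\lambda(y)=\lim_{K\to\infty}\Psi_\lambda^K(y)/\Psi_\lambda^K(0)$ exists almost surely for all $y\in\Z$, and its sum over $\LL_n$ is positive and finite. If $\lambda_n\to\lambda$, then
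\[\sum_{y\in\LL_n}(1+y^2)\left|\pi_n(y)-\frac{\Psi_\lambda(y)}{\sum_{x\in\LL_n}\Psi_\lambda(x)}\right|\longrightarrow0\quad\text{in probability.}\]
Moreover, $(V_n)$ is tight whenever $0<\inf_n\lambda_n\leq\sup_n\lambda_n<\infty$.
\item \emph{Above the window.} If $\nu$ has finite support, there is a constant $C=C(\mu,\nu)$ such that $\PP(V_n\leq C\log^2\lambda_n)\to1$ whenever $\lambda_n\to\infty$.
\end{enumerate}
\end{thm}

The moment assumption in (i) is optimal: when $m^np_n\to0$ there is typically a single pinned vertex, and (i) reduces to the classical local limit theorem.

\paragraph{Localisation can fail above the window.}
Our second result shows that the order of magnitude in (iii) is sharp.

\begin{thm}\label{thm:counter}
There exist a symmetric probability measure $\nu$ on $\Z$ with finite support, a number $q\in{]0,1[}$ and an integer $b\geq1$ with the following property. Fix $p_*\in{]0,1]}$, and let $\mu=q\delta_1+(1-q)\delta_M$ with $M$ large enough in terms of $p_*$. If $\lambda_n\to\infty$, and if either $p_n\to0$ or $p_n\geq p_*$ for all $n$, then
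\[\frac{|H_n(\varnothing)|}{\log_m\lambda_n}\longrightarrow b\quad\text{in probability.}\]
In particular, $|H_n(\varnothing)|/n\to b$ in probability when $p_n=1$.
\end{thm}

Applying the two theorems along subsequences shows that for this model, and among sequences $p_n\to0$,
\[(H_n(\varnothing))_{n\geq1}\text{ is tight}\quad\Longleftrightarrow\quad p_n\asymp n/m^n.\]
Thus adding pinned leaves first localises the root and then delocalises it again. Some assumption on the model is therefore needed in the localisation theorem of \cite{AB}, and the critical window is the only order of magnitude of $p_n$ at which none is needed. For a given $M$, Theorem \ref{thm:counter} does not cover every constant value of $p_n$. It also uses the irregularity of the tree, and we do not know whether a counterexample exists on a regular tree (see Remark \ref{rem:regular}).

\paragraph{The starting points for the proofs.}
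Following \cite{AB}, we cut the tree at a generation beyond which the paths to the pinned leaves no longer branch. The authors of \cite{AB} then prove exponential concentration for a branching random walk by the entropy method, which is where they need bounded steps. We pass instead to Fourier space. There the long paths become independent random sources, and the top of the tree contributes a signed weight. An elementary $L^2$ estimate (Lemma \ref{lem:concentration}) shows that this weight is nearly constant after normalisation.

For Theorem \ref{thm:counter}, call a vertex with $M$ children a \emph{hub}. A hub is joined to hubs of several lower levels by paths of lengths $1,2,3,\dots$, so its height obeys a recursion with memory. We design $\nu$ so that paths of length one allow a move by $\pm b$, paths of length two are indifferent, and paths of length three are repulsive. This produces a travelling wave, whose stability we prove with fractional moments.

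\paragraph{Some context.}
For homomorphisms and Lipschitz functions with all the leaves pinned, localisation on trees was proved in increasing generality in \cite{BHM,PSY,LT,HS}. The arguments of \cite{LT,HS} propagate log-concavity, which is not available here. The tail bound in Proposition \ref{prop:thin} does borrow from \cite{HS} the idea of following a parameter which evolves like an effective conductance. Localised Gibbs measures for non-convex interactions on regular trees are constructed in \cite{HK,AHKM} under strong coupling assumptions. Sparse random boundary conditions on Bienaymé trees were studied for the Ising model by Ayuso Ventura and Berger \cite{AVB}.

On starlike trees the transition goes back to \cite{BHM}. Aru and Blanc observe that the critical limit there is a discrete Gaussian, and ask how general this is. Theorem \ref{thm:main}(ii) gives the limit on Bienaymé trees. By Theorem \ref{thm:counter} and a diagonal argument, this limit need not even be unimodal when $\lambda$ is large. Two of our tools are classical: the Fourier duality between heights and flows (see \cite{vEL}), and the use of fractional moments for random recursions (see \cite{GLT}).

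\tableofcontents

\section{Preliminary estimates on the pruned tree}

\subsection{The recursion}

We write $P_k=\nu^{*k}$, $\|f\|=\sup_{y\in\Z}|f(y)|$ and $\gamma_a(y)=e^{-ay^2/2}$. Consider a finite rooted tree whose leaves all lie in generation $n$, some of them being pinned. Let $N(u)$ be the number of pinned leaves $w\succeq u$, and let $N=N(\varnothing)$. Define even functions $f_u:\Z\to[0,1]$ by $f_u=\one_{\{0\}}$ at a pinned leaf, $f_u\equiv1$ at an unpinned leaf, and
\begin{equation}\label{eq:rec}
f_u=\prod_{v\text{ child of }u}\nu*f_v
\end{equation}
elsewhere. If $N\geq1$, the law of the root height is proportional to $f_\varnothing$, and $f_\varnothing\leq P_n$. Iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:brw}
f_\varnothing(y)=\bE\Big[\prod_{|u|=K}f_u(y+S_u)\Big]\quad\text{for all }K\leq n.
\end{equation}
If $N(u)=0$ then $f_u\equiv1$, so such vertices may be deleted. What remains is the \emph{pruned tree} of \cite{AVB,AB}.

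For $n\geq1$, we measure the amount of branching in the pruned tree by
\[\Lambda=\frac1n\bigg(1+\sum_{j=0}^n(j+1)^4\sqrt{Q_j}\bigg),\qquad\text{where}\quad Q_j=\sum_{|u|=j}N(u)(N(u)-1).\]
Note that $\Lambda\geq(1\vee N)/n$. We write $\Lambda(u)$ for the same quantity computed in the subtree rooted at $u$, which has height $n-|u|$.

\subsection{Moment estimates}

In this subsection we do not condition on $N\geq1$. Let $\xi$ have law $\mu$, and set $A_\mu=\E[\xi(\xi-1)]/(m(m-1))$.

\begin{lem}\label{lem:moments}
Cut $\T$ at generation $n\geq1$, and pin each leaf with probability $p$.
\begin{enumerate}[label=(\alph*)]
\item For $0\leq j\leq n$, we have $\E[Q_j]\leq A_\mu m^{-j}(m^np)^2$.
\item If $\eps>0$ and $n\geq2/\eps$, then $\PP(\Lambda>\eps)\leq C_\mu\eps^{-2}(m^np/n)^2$, where
\[C_\mu=4A_\mu\Big(\sum_{j\geq0}(j+1)^4m^{-j/2}\Big)^2.\]
\item We have $\PP(N\geq1)\geq\PP(N\geq m^np/2)\geq(1\wedge m^np)/(4+4A_\mu)$.
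\end{enumerate}
\end{lem}

\begin{proof}
The size $Z_k$ of generation $k$ satisfies
\[\E[Z_k(Z_k-1)]=\E[\xi(\xi-1)]\,m^{k-1}\frac{m^k-1}{m-1}\leq A_\mu m^{2k}.\]
Since $\E[Q_j]=m^jp^2\,\E[Z_{n-j}(Z_{n-j}-1)]$, we get (a). Minkowski's inequality then gives $\E[(n\Lambda-1)^2]\leq C_\mu(m^np)^2/4$, and (b) follows from Markov's inequality. Finally, $\E[N]=m^np$ and $\E[N^2]=\E[N]+\E[Q_0]$, so (c) is the Paley--Zygmund inequality.
\end{proof}

\begin{lem}\label{lem:limits}
If $m^np_n\to\infty$, then $N(u)/(m^np_n)\to W_u$ in probability for each $u\in\T$. If $\lambda_n\to\lambda\in{]0,\infty[}$, then each $\Lambda(u)$ converges in probability to a limit $\Lambda_\infty(u)$, and $\sum_{u\in\T}\Lambda_\infty(u)^2<\infty$ almost surely.
\end{lem}

\begin{proof}
The first claim is Chebyshev's inequality conditionally on $\T$. Suppose that $\lambda_n\to\lambda$. In the subtree rooted at $u$, each term $\sqrt{Q_j}/(n-|u|)$ converges in probability, by the first claim. Given $u\in\T$, its $L^2$ norm is at most $C\lambda m^{-|u|-j/2}$ for all large $n$ and all $j$, by Lemma \ref{lem:moments}(a). Hence $\Lambda(u)$ converges in probability, and Fatou's lemma gives $\E[\sum_{|u|=k}\Lambda_\infty(u)^2]\leq C\lambda^2m^{-k}$.
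\end{proof}

In particular, when $m^np_n\to\infty$ we have $\PP(N_n\geq1)\to1$, and the conditioning on this event can be ignored.

\section{Quenched concentration in Fourier space}

In this section the tree is deterministic, and constants depend only on $\nu$. We show that $f_\varnothing$ is nearly Gaussian when $\Lambda$ is small, in the following sense.

\begin{defn}
Let $a\geq0$ and $\delta>0$. A function $F:\Z\to\R$ is \emph{$(a,\delta)$-Gaussian} if
\[|F(y)-\gamma_a(y)|\leq\delta\,(1\wedge ay^2)\quad\text{for all }y\in\Z.\]
\end{defn}

\subsection{Key lemmas}

\begin{lem}\label{lem:product}
Let $\delta\leq1/8$. An $(a,\delta)$-Gaussian function $F$ satisfies
\[F(y)\geq1-ay^2\quad\text{and}\quad|F(y)|\leq e^{-(1\wedge ay^2)/4}.\]
A finite product of $(a_i,\delta)$-Gaussian functions is $(\sum_ia_i,2\delta)$-Gaussian.
\end{lem}

\begin{proof}
The first bound is clear, and the second follows from $e^{-t/2}+t/8\leq e^{-t/4}$ for $t\in[0,1]$. For a product, put $t_i=1\wedge a_iy^2$ and $t=\sum_it_i$. Replacing the factors by Gaussians one at a time gives a total error of at most
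\[\sum_i\delta t_ie^{-(t-t_i)/4}\leq e^{1/4}\delta\,te^{-t/4}\leq2\delta(1\wedge t).\qedhere\]
\end{proof}

\begin{lem}\label{lem:concentration}
Attach independent random variables to the leaves of a finite rooted tree. For each vertex $u$, let $Y_u\in[-1,1]$ be a function of the variables at the leaves $w\succeq u$. Set
\[R=\prod_uY_u\quad\text{and}\quad\Gamma=\sum_{j\geq0}\Big(\sum_{|u|=j}\|1-Y_u\|_2^2\Big)^{1/2}.\]
If $\Gamma\leq1/10$, then $\bE[R]>0$ and $\|R/\bE[R]-1\|_2\leq20\,\Gamma$.
\end{lem}

\begin{proof}
For a bounded random variable $X$ with positive mean, define
\[D(X)=\sqrt{\log\big(\bE[X^2]/\bE[X]^2\big)}=\chi\big(\|X/\bE[X]-1\|_2\big),\qquad\chi(t)=\sqrt{\log(1+t^2)}.\]
The function $\chi$ is increasing and $1$-Lipschitz on $\R_+$, and $D^2$ is additive over products of independent variables.

Suppose that $\bE[X]=1$, $D(X)\leq1$, $|Y|\leq1$ and $\beta=\|1-Y\|_2\leq1/10$. Then $\|X\|_2\leq2$ and $t=\|X-1\|_2\leq3/2$. We have $\bE[XY]\geq1-2\beta>0$, and the standard deviation of $XY$ is at most $\|XY-1\|_2\leq t+\beta$. Since $(t+\beta)/(1-2\beta)\leq t+10\beta$, it follows that
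\begin{equation}\label{eq:onestep}
D(XY)\leq D(X)+10\|1-Y\|_2.
\end{equation}

Let $D_u=D(\prod_{v\succeq u}Y_v)$ and $\mathcal D_j=(\sum_{|u|=j}D_u^2)^{1/2}$. We show by downward induction on $j$ that these products have positive means, and that $\mathcal D_j$ is at most ten times the part of the sum $\Gamma$ which comes from generations $j$ and beyond. Assume this for $j+1$, so that $\mathcal D_{j+1}\leq1$. For $|u|=j$, independence of the subtrees and \eqref{eq:onestep} give a positive mean and
\[D_u\leq\Big(\sum_{v\text{ child of }u}D_v^2\Big)^{1/2}+10\|1-Y_u\|_2.\]
Minkowski's inequality in $u$ completes the induction. Thus $D(R)\leq10\Gamma\leq1$, and we conclude using $\sqrt{e^{x^2}-1}\leq2x$ for $x\in[0,1]$.
\end{proof}

We also need some facts about a single long path. Let $\hat\nu(t)=\sum_x\nu(x)\cos(tx)$. For $n$ large, let $\ell$ be the largest even integer not exceeding $n-n^{1/4}$. Let $\vartheta$ be a random variable on $[-\pi/d,\pi/d]$ with density proportional to $\hat\nu^\ell$, and set $\phi_n(y)=\bE[\cos(y\vartheta)]$. The following lemma is proved in Appendix \ref{app}.

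\begin{lem}\label{lem:path}
There are constants $C$ and $c_0\in{]0,1/4]}$ and a sequence $\delta_n\to0$ such that, for $n$ large, $\bE[\vartheta^4]\leq C/n^2$, the function $\phi_n$ is $(1/(\sigma^2n),\delta_n)$-Gaussian, and
\[\frac{P_\ell(y)}{P_\ell(0)}=\phi_n(y)\leq\frac1{1+c_0y^2/(\sigma^2n)}\quad\text{for all }y\in\LL_\ell.\]
\end{lem}

Finally, for real $x$ and $y$ we have
\[\frac1{1+(y+x)^2}+\frac1{1+(y-x)^2}=\frac{2}{1+x^2+y^2}\left(1+\frac{4x^2y^2}{(1+x^2-y^2)^2+4y^2}\right)\leq\frac{2(1+x^2)}{1+y^2}.\]
By scaling and the symmetry of $\nu$, this gives
\begin{equation}\label{eq:cauchy}
\sum_x\frac{\nu(x)}{1+\alpha(y-x)^2}\leq\frac{1+\alpha\sigma^2}{1+\alpha y^2}\quad\text{for all }\alpha\geq0.
\end{equation}

\subsection{Trees with little branching}

\begin{prop}\label{prop:thin}
There are constants $c_1,C>0$ and, for each $\delta\in{]0,1/8]}$, a number $\eps(\delta)\in{]0,1/4]}$ with the following property. Consider a tree of height $n$ with $N\geq1$ and $\Lambda\leq\eps(\delta)$, and put $a=N/(\sigma^2n)$. There is a function $F:\Z\to\R$, equal on $\LL_n$ to a positive multiple of $f_\varnothing$, such that:
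\begin{enumerate}[label=(\alph*)]
\item $F$ is $(a,\delta)$-Gaussian;
\item $F(y)\leq1/(1+c_1ay^2)$ for all $y\in\LL_n$;
\item for $1\leq K\leq n^{1/4}$, the function $F^K(y)=\bE[\prod_{|w|=K}\phi_n(y+S_w)^{N(w)}]$ satisfies $F^K(0)>0$ and
\[\big\|F-F^K/F^K(0)\big\|\leq C\big(n^{-1/4}+K^{-4}\big).\]
\end{enumerate}
\end{prop}

\begin{proof}
We work on the pruned tree and take $\eps=\eps(\delta)$ small. Note that $n\geq1/\eps$ is then large.

\emph{Step 1: the dual representation.} Let $\kappa=n-\ell\in[n^{1/4},n^{1/4}+2]$. Since $\Lambda<1$, we have $Q_\kappa=0$. Every $w$ in generation $\kappa$ therefore has $N(w)=1$ and $f_w=P_\ell$. Attach independent copies $\vartheta_w$ of $\vartheta$ to these vertices. For $|u|\leq\kappa$, set
\[a_u=\frac{N(u)}{\sigma^2n},\qquad\Theta_u=\sum_{w\succeq u,\ |w|=\kappa}\vartheta_w,\qquad R_u=\prod_{v\succeq u,\ |u|<|v|\leq\kappa}\hat\nu(\Theta_v).\]
Convolution with $\nu$ multiplies $y\mapsto e^{iyt}$ by $\hat\nu(t)$. Hence \eqref{eq:rec} and independence give, by induction from generation $\kappa$,
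\[f_u(y)=P_\ell(0)^{N(u)}\,\bE\big[R_ue^{iy\Theta_u}\big]\quad\text{for }y\in\LL_{n-|u|}.\]
The exponential may be replaced by a cosine, because the $\vartheta_w$ are symmetric.

By Lemma \ref{lem:path}, $\|\Theta_u^2\|_2\leq Ca_u$. Consequently,
\begin{equation}\label{eq:L2}
\|1-\hat\nu(\Theta_u)\|_2\leq Ca_u\quad\text{and}\quad\|1-\cos(y\Theta_u)\|_2\leq C(1\wedge a_uy^2).
\end{equation}
Since $\sum_{|u|=j}N(u)^2=N+Q_j$ and $N\leq n$, we also have
\begin{equation}\label{eq:Gamma}
\Gamma_K:=\sum_{j=K}^\kappa\Big(\sum_{|u|=j}a_u^2\Big)^{1/2}\leq C\left(n^{-1/4}+\frac{\Lambda}{(K+1)^4}\right).
\end{equation}
In particular $\Gamma_0\leq C\eps^{1/4}$. By Lemma \ref{lem:concentration}, any product of factors $\hat\nu(\Theta_v)$ over a set of vertices has positive mean, and after division by its mean it lies within $C\Gamma_0$ of $1$ in $L^2$. For $y\in\Z$ we may thus define
\[F_u(y)=\frac{\bE[R_u\cos(y\Theta_u)]}{\bE[R_u]},\qquad G_u(y)=\frac{\bE[R_u\hat\nu(\Theta_u)\cos(y\Theta_u)]}{\bE[R_u\hat\nu(\Theta_u)]}=\frac{\nu*F_u(y)}{\nu*F_u(0)}.\]
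For $|u|<\kappa$, the function $F_u$ is the product of $G_v$ over the children $v$ of $u$. We set $F=F_\varnothing$.

\emph{Step 2: proof of (a).} By Cauchy--Schwarz and \eqref{eq:L2},
\[\big|F_u(y)-\phi_n(y)^{N(u)}\big|=\left|\bE\left[\Big(\frac{R_u}{\bE[R_u]}-1\Big)\big(\cos(y\Theta_u)-1\big)\right]\right|\leq C\Gamma_0\,(1\wedge a_uy^2),\]
and the same bound holds for $G_u$. By Lemmas \ref{lem:product} and \ref{lem:path}, $\phi_n^{N(u)}$ is $(a_u,2\delta_n)$-Gaussian. For $\eps$ small, all the $F_u$ and $G_u$ are therefore $(a_u,\delta)$-Gaussian.

\emph{Step 3: proof of (b).} Suppose that $F_u(y)\leq1/(1+\alpha y^2)$ on $\LL_{n-|u|}$, with $0\leq\alpha\leq a_u/4$. We claim that
\begin{equation}\label{eq:conductance}
G_u(y)\leq\frac1{1+(\alpha-4\sigma^2a_u^2)_+\,y^2}\quad\text{on }\LL_{n-|u|+1}.
\end{equation}
If $a_uy^2\leq1$, or if the positive part vanishes, this follows from Lemma \ref{lem:product}. Otherwise, use \eqref{eq:cauchy} and the bound $\nu*F_u(0)\geq1-\sigma^2a_u$, which also comes from Lemma \ref{lem:product}. They show that $G_u(y)$ is at most the reciprocal of
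\[(1+\alpha y^2)(1-2\sigma^2a_u)\geq1+\alpha y^2-4\sigma^2a_u^2y^2,\]
where we used $1+\alpha y^2\leq2a_uy^2$. This proves \eqref{eq:conductance}.

In generation $\kappa$ we may take $\alpha=c_0a_u$, by Lemma \ref{lem:path}. The coefficients $\alpha$ add up under products, since $\prod_i(1+\alpha_iy^2)\geq1+\sum_i\alpha_iy^2$. At the root we obtain a coefficient which is at least
\[c_0a-4\sigma^2\sum_{|u|\leq\kappa}a_u^2\geq a\,(c_0-4\sigma^2\Gamma_0)\geq c_0a/2.\]

\emph{Step 4: proof of (c).} Write $R_\varnothing=R'R''$, where $R'$ collects generations $1$ to $K$. As in Step 1, $F^K(y)=\bE[R'\cos(y\Theta_\varnothing)]$. Lemma \ref{lem:concentration} gives $\|R'/\bE[R']\|_2\leq2$ and $\|R''/\bE[R'']-1\|_2\leq C\Gamma_{K+1}$. Therefore
\[\sup_y\left|\frac{\bE[R_\varnothing]}{\bE[R']\,\bE[R'']}\,F(y)-\frac{F^K(y)}{F^K(0)}\right|\leq C\Gamma_{K+1}.\]
Taking $y=0$ shows that the factor in front of $F$ is within $C\Gamma_{K+1}$ of $1$. Since $\|F\|=1$, the claim follows from \eqref{eq:Gamma}.
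\end{proof}

\section{General step distributions}

This section contains the proof of Theorem \ref{thm:main}. Constants depend on $\mu$ and $\nu$.

\subsection{Gaussian local limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:moments}, for each $\eps>0$ and all large $n$,
\[\PP(\Lambda>\eps\mid N_n\geq1)\leq\frac{C\eps^{-2}\lambda_n^2}{1\wedge n\lambda_n}\leq C\eps^{-2}\Big(\lambda_n^2+\frac{\lambda_n}n\Big)\longrightarrow0.\]
It is thus enough to consider a deterministic sequence of trees with $\Lambda\to0$. Then $a_n\leq\Lambda/\sigma^2\to0$. By Proposition \ref{prop:thin}, $|F-\gamma_{a_n}|$ tends to zero uniformly and is at most $C/(1+a_ny^2)$ on $\LL_n$. Hence $\sqrt{a_n}\sum_{y\in\LL_n}|F(y)-\gamma_{a_n}(y)|\to0$. Since $\sqrt{a_n}\sum_{y\in\LL_n}\gamma_{a_n}(y)\to\sqrt{2\pi}/d$, the result follows by normalising.
\end{proof}

\subsection{The critical window}

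\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose that $\lambda_n\to\lambda$. From any subsequence, we can extract a further one along which $n$ has constant parity and all the convergences in Lemma \ref{lem:limits} hold almost surely. It suffices to prove almost sure convergence along such a subsequence, so we fix a realisation.

Let $\eps=\eps(1/8)\wedge(\sigma^2/(2s^2+1))$. By Lemma \ref{lem:limits}, there is a generation $k$, with at least two vertices, in which $\Lambda_\infty(u)<\eps$ for every $u$. For $n$ large, Proposition \ref{prop:thin} applies to the subtree rooted at each such $u$ and gives a function $F_{u,n}$. Set
\[\Psi_u^K(y)=\bE\bigg[\prod_{w\succeq u,\ |w|=k+K}\gamma_{\lambda W_w/\sigma^2}(y+S_w-S_u)\bigg].\]
By Lemmas \ref{lem:product} and \ref{lem:path}, $\phi_{n-k}^{N(w)}$ converges pointwise and boundedly to $\gamma_{\lambda W_w/\sigma^2}$. Proposition \ref{prop:thin}(c) then gives
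\[\limsup_{n\to\infty}\left|F_{u,n}(y)-\frac{\Psi_u^K(y)}{\Psi_u^K(0)}\right|\leq CK^{-4}\quad\text{for all }K\geq1\text{ and }y\in\Z.\]
It follows that $F_{u,n}$, as $n\to\infty$, and $\Psi_u^K/\Psi_u^K(0)$, as $K\to\infty$, converge pointwise and boundedly to the same function $\Psi_u\geq0$. We have $\Psi_u(0)=1$, and $\Psi_u(s)\geq1/2$ by Lemma \ref{lem:product}.

Now run the recursion \eqref{eq:rec} from generation $k$ up to the root. With inputs $F_{u,n}$, the output is proportional to $\pi_n$ on $\LL_n$. With inputs $\Psi_u^K/\Psi_u^K(0)$, it is proportional to $\Psi_\lambda^{k+K}$. Both outputs converge pointwise to
\[\widetilde\Psi(y)=\bE\Big[\prod_{|u|=k}\Psi_u(y+S_u)\Big].\]
For $y\in\{0,s\}$, the walk $y+S$ has positive probability of alternating between $0$ and $s$ up to generation $k$. So $\widetilde\Psi$ is positive at $0$ and at $s$, one of which belongs to $\LL_n$. This shows that $\Psi_\lambda=\widetilde\Psi/\widetilde\Psi(0)$ exists and has a positive sum over $\LL_n$.

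It remains to strengthen the convergence. In this paragraph, each function is restricted to its lattice $\LL_{n-|u|}$, and $C'$ may depend on the realisation but not on $n$. Since $W_u>0$, Proposition \ref{prop:thin}(b) bounds the inputs $F_{u,n}$ by $C'/(1+y^2)$. By \eqref{eq:cauchy}, a bound of this form persists at each of the finitely many steps of the recursion. At the first vertex $u_0$ with at least two children, the output is then at most $C'/(1+y^2)^2$. By dominated convergence, it converges for the norm $\sum_y(1+y^2)|f(y)|$. The output at the root is its convolution with $P_{|u_0|}$, and this operation is continuous for the same norm.

This proves the stated convergence, and shows that the limit law has a finite variance. Each $V_n$ is finite because $f_\varnothing\leq P_n$. Tightness under $0<\inf\lambda_n\leq\sup\lambda_n<\infty$ follows by passing to subsequences along which $\lambda_n$ converges.
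\end{proof}

\subsection{The logarithmic upper bound}

Assume that $\nu$ is carried by $\llbracket-L,L\rrbracket$. We use the standard Gaussian bounds for a walk with bounded steps (\cite[Theorem 2.3.11]{LL} and Hoeffding's inequality; see also \cite[Appendix A.2]{AB}). There are $c,C>0$ and $\eta\in{]0,1]}$ such that, for $k$ large and $x\in\LL_k$,
\begin{equation}\label{eq:gaussbounds}
P_k(x)\leq\frac C{\sqrt k}\,e^{-cx^2/k},\qquad\text{and}\qquad P_k(x)\geq\frac c{\sqrt k}\,e^{-Cx^2/k}\quad\text{if }|x|\leq\eta k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $K=\lceil3\log_m\lambda_n\rceil$, $r=L(K+1)$ and $k=n-K$. If $r>\eta n/2$, the bound $V_n\leq L^2n^2$ suffices. Assume that $r\leq\eta n/2$, so that $k\geq n/2$. By Lemma \ref{lem:limits}, we may also assume that $N_n\geq n$. Fix $y_0\in\{0,s\}\cap\LL_n$. We apply \eqref{eq:brw}, keeping only the vertices with $N(u)\geq1$. For $|u|=K$ and $|y|\geq2r$, we have $|y_0+S_u|\leq r$ and $|y+S_u|\geq|y|/2$.

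\emph{Case 1: $r^2\leq n$.} By Lemma \ref{lem:moments}(b), the probability that $\Lambda(u)>4/r^2$ for some $u$ in generation $K$ is at most $Cr^4m^{-K}\lambda_n^2$, which tends to zero. Outside this event, apply Proposition \ref{prop:thin} with $\delta=e^{-4/\sigma^2}/8$ to each subtree. It gives functions $F_u$ with parameters
\[a_u=\frac{N(u)}{\sigma^2k}\leq a_*:=\frac4{\sigma^2r^2}.\]
Since $e^{-z/2}-e^{-z}\geq ze^{-z}/2$, part (a) yields $F_u(x)\geq e^{-a_ur^2}$ for $|x|\leq r$. Part (b) and Bernoulli's inequality yield $F_u(x)\leq(1+c_1a_*x^2)^{-a_u/a_*}$ on $\LL_k$. Moreover, $\sum_ua_u/a_*\geq r^2/4$. Hence there is a constant $A\geq2$ such that, for $|y|\geq Ar$,
\[\pi_n(y)\leq\frac{f_\varnothing(y)}{f_\varnothing(y_0)}\leq\left(\frac{e^{a_*r^2}}{1+c_1a_*y^2/4}\right)^{\sum_ua_u/a_*}\leq\left(\frac{Ar}{|y|}\right)^{r^2/2}.\]

\emph{Case 2: $r^2>n$.} Now $\E[Q_K]\leq Cr^4m^{-K}\lambda_n^2\to0$. With high probability, \eqref{eq:brw} thus has $N_n$ factors, all equal to $P_k$. By \eqref{eq:gaussbounds}, for a large constant $A$ and $|y|\geq Ar$,
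\[\pi_n(y)\leq\frac{f_\varnothing(y)}{f_\varnothing(y_0)}\leq\left(Ce^{(Cr^2-cy^2)/k}\right)^{N_n}\leq e^{-cy^2/2}.\]

In both cases $\sum_{|y|\geq2Ar}y^2\pi_n(y)\to0$, so that $V_n\leq4A^2r^2+1$ with high probability.
\end{proof}

\section{Re-entrant delocalisation}

We now prove Theorem \ref{thm:counter}. In the first two subsections, the constants $C$, $C_0$ and those implicit in $O(\cdot)$ are absolute.

\subsection{The step distribution}

Let $B$ be a large integer. Set $K=B^{16}$ and $J=K^3$, let $U$ be the uniform distribution on $\llbracket-J,J\rrbracket$, and define
\[\rho(r)=|r|\wedge(4-|r|/B)_+\quad\text{for }r\in\Z.\]
This profile rises quickly and falls slowly: $0\leq\rho\leq4$, $\rho(r)=|r|$ for $|r|\leq3$, and $\rho(r+1)\geq\rho(r)-1/B$ for $r\geq0$.

\begin{prop}\label{prop:nu}
For every large $B$, there are an integer $b\geq1$ and a symmetric, finitely supported probability measure $\nu$ of span $1$ with the following properties.
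\begin{enumerate}[label=(P\arabic*)]
\item We have $1/K\leq\nu(b)<\nu(0)\leq(1+2/B)\nu(b)$, and $\nu(y)\leq5\nu(b)/B$ for $y\notin\{0,\pm b\}$.
\item For all $r\in\Z$, we have $|P_2((r+1)b)-P_2(rb)|\leq CP_2(0)/B$.
\item For some $Z_3>0$, we have $P_3(rb)=Z_3\,(\rho(r)+O(1/B))$ for all $r\in\Z$.
\item For $j\geq4$, $|r|\leq j$ and bounded $f:\Z\to\R_+$, we have
\[\|P_j*f\|\leq C\|U*f\|\quad\text{and}\quad P_j*f(rb)\geq21^{-j}\,U*f(0).\]
\item For some $c_\nu\in{]0,1]}$, we have $\nu*\gamma_a(0)-\nu*\gamma_a(y)\geq c_\nu(1\wedge ay^2)$ for all $a\geq0$ and $y\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Define a symmetric measure $\omega$ on $\Z^3$ by
\[\omega(0,0,0)=B+1,\qquad\omega(\pm1,0,0)=B,\qquad\omega(0,\pm1,l)=1,\qquad\omega(r,\pm2,l)=\rho(r)\]
for $r\in\Z$ and $|l|\leq B^3$, and $\omega=0$ elsewhere. Its mass is $O(B^4)=O(K^{1/4})$. Let $\Delta>10J$ be an integer, to be chosen at the end, and let $b=\Delta^3$. Let $\omega_1$ be the image of $\omega$ under
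\[(r,e,l)\longmapsto r\Delta^3+e\Delta^2+l\Delta.\]
This map is injective on $\{|e|\leq6,\ |l|\leq3B^3\}$. Finally, let
\[\omega_2=K^{-2}\big(8\cdot\one_{\llbracket-J,J\rrbracket}+\one_{b+\llbracket-J,J\rrbracket}+\one_{-b+\llbracket-J,J\rrbracket}\big)\quad\text{and}\quad\nu=\frac{\omega_1+\omega_2}Z.\]
The normalising constant $Z$ does not depend on $\Delta$ and lies in $[20K,21K]$. Property (P1) is read off from the definition.

\emph{Proof of (P2) and (P3).} For $j\leq3$, the terms of $(\omega_1+\omega_2)^{*j}$ which involve $\omega_2$ add up to at most $j\|\omega_2\|Z^{j-1}=O(1)$ at each point. Thus $Z^jP_j(rb)=\omega^{*j}(r,0,0)+O(1)$. We classify the steps by their second coordinate. For two steps, the pairs $\pm(2,-2)$ dominate:
\[\omega^{*2}(r,0,0)=2(2B^3+1)\,\rho*\rho(r)+O(B^3).\]
We have $\rho*\rho(0)\geq B$. The increments of $\rho*\rho$ are at most $\|\rho\|$ times the total variation of $\rho$, hence at most $64$. This gives (P2).

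For three steps, the second coordinates either contain a zero or are a permutation of $\pm(2,-1,-1)$. Triples of the first kind contribute at most $3(3B+1)\sup_r\omega^{*2}(r,0,0)=O(B^5)$. Those of the second kind contribute exactly $6t_B\,\rho(r)$, where $t_B\geq B^6$ is the number of triples in $\llbracket-B^3,B^3\rrbracket^3$ with sum zero. This gives (P3).

\emph{Proof of (P4).} The measure $P_4$ is the sum of $(\omega_1/Z)^{*4}$, which has mass $O(1/J)$, and of the convolution of $U$ with a measure of mass at most $1$. Since $\|f\|\leq(2J+1)\|U*f\|$, we get $\|P_j*f\|\leq\|P_4*f\|\leq C\|U*f\|$.

Next, $\nu\geq1/(21J)$ on $\{0,\pm b\}+\llbracket-J,J\rrbracket$. Fix $j$ steps in $\{0,\pm b\}$ with sum $rb$, and let $l\in\llbracket0,J\rrbracket$. Add to these steps the increments of any path from $0$ to $l$ whose $j-1$ intermediate points lie in $\llbracket0,J\rrbracket$. This shows that
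\[P_j(rb+l)\geq J^{j-1}(21J)^{-j}\geq21^{-j}U(l).\]
Negative $l$ are treated in the same way, and the second bound follows.

\emph{Proof of (P5).} Suppose first that $a\leq1/(4J^2)$. Since $\nu(\llbracket-J,J\rrbracket)\geq16/21>3/4$, we have $\hat\nu(t)\geq(1-J^2t^2)/2$ for all $t$. Let $\Theta$ have law $\mathcal N(0,a)$, and put $z=ay^2$. Then
\[\bE[\Theta^2(1-\cos(y\Theta))]=a\big(1-e^{-z/2}+ze^{-z/2}\big)\leq3a\big(1-e^{-z/2}\big).\]
Therefore
\[\nu*\gamma_a(0)-\nu*\gamma_a(y)=\bE[\hat\nu(\Theta)(1-\cos(y\Theta))]\geq\frac{1-e^{-z/2}}8\geq\frac{1\wedge z}{32}.\]

Now let $a\geq1/(4J^2)$ and $y\neq0$. We can write $Z\nu=\sum_{x\in\Delta\Z}(\alpha_x\delta_x+\beta_xU(\cdot-x))$ with non-negative coefficients, where $\alpha_0=B+1$, and where $\alpha_x\leq B$ and $\beta_x\leq\beta_0$ for $x\neq0$. The function $U*\gamma_a$ is maximal at $0$. If $x$ is a point of $\Delta\Z$ nearest to $y$, we obtain
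\begin{align*}
Z\big(\nu*\gamma_a(0)-\nu*\gamma_a(y)\big)&\geq B+1-\alpha_x\gamma_a(y-x)-Z\gamma_a(\Delta/2-J)\\
&\geq1-e^{-1/(8J^2)}-Ze^{-(\Delta/2-J)^2/(8J^2)}.
\end{align*}
We choose $\Delta$ so that the right-hand side is positive.
\end{proof}

\subsection{The drift}

The wave will occupy the sets
\[X_i=\{\pm x_i,\pm x_{i+1}\},\qquad\text{where }x_i=b\,(i-3)_+\text{ and }i\geq1.\]
Thus $X_1=X_2=\{0\}$, $X_3=\{0,\pm b\}$, $X_4=\{\pm b,\pm2b\}$, and so on. We allow two consecutive positions because the generation at which the wave starts will only be known up to one unit. By (P1),
\begin{equation}\label{eq:crude}
P_j(rb)\geq K^{-j}\quad\text{for }|r|\leq j.
\end{equation}
For $i\geq3$, we split the complement of $X_i$ into three sets:
\[A_i^1=\Z\setminus(X_i\cup X_{i-2}),\qquad A_i^2=X_{i-2}\setminus(X_i\cup\{0\}),\qquad A_i^3=(X_{i-2}\cap\{0\})\setminus X_i.\]
The last two are empty when $i=3$. Given a constant $C_0\geq1$, define numbers $\tau_j^e$ by the table
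\[\begin{array}{c|cccc}
&j=1&j=2&j=3&j\geq4\\\hline
e=1&10/B&2K^2&2K^3&2K^j\\
e=2&1+C_0/B&1+C_0/B&9/10&C_0^j\\
e=3&3&2&C_0/B&C_0^j
\end{array}\]
We require that $2C\cdot21^j\leq C_0^j$ for all $j\geq4$, where $C$ is the constant in (P4).

\begin{lem}\label{lem:drift}
One can choose $C_0$, then $q\in{]0,1/100]}$, and then $B$, so that the following holds for each $e\in\{1,2,3\}$.
\begin{enumerate}[label=(\alph*)]
\item Let $i\geq3$ and $1\leq j<i$, and let $h\geq0$ be even and carried by $X_{i-j}$. Then $P_j*h(y)\leq\tau_j^e\,P_j*h(x_i)$ for all $y\in A_i^e$.
\item With $q_j=(1-q)q^{j-1}$, we have $\sum_{j\geq1}q_j\log\tau_j^e<0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), we may take $y\geq0$ and $h=\delta_t+\delta_{-t}$ with $t\in\{x_{i-j},x_{i-j+1}\}$. We have to bound
\[\tau=\frac{P_j(y-t)+P_j(y+t)}{P_j(x_i-t)+P_j(x_i+t)}.\]
Here $x_i-t\in\{0,b,\dots,jb\}$. So $\tau\leq2K^j$ by \eqref{eq:crude}, and $\tau\leq C_0^j$ for $j\geq4$ by (P4) with $f=\one_{\{0\}}$. We check the remaining entries of the table.

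Let $j=1$. The denominator is at least $\nu(b)$, and $\tau\leq3$ by (P1). If $y\in A_i^1$, then $y\pm t\notin\{0,\pm b\}$, because $X_{i-1}+\{0,\pm b\}\subset X_i\cup X_{i-2}$. Hence $\tau\leq10/B$. If $y\in A_i^2$, then $t\geq y\geq b$, so that $y+t\geq2b$ and $\tau\leq1+7/B$.

In the other cases, $i\geq4$ and $y\in\{x_{i-2},x_{i-1}\}$, so that $x_i-y\in\{b,2b\}$. For $j=2$, (P2) shows that the numerator and the denominator differ by $O(P_2(0)/B)$, and that the denominator is at least $(1-O(1/B))P_2(0)$. Hence $\tau\leq1+O(1/B)$.

For $j=3$, we have $0\leq y-t<x_i-t\leq3b$. Therefore
\[\rho\Big(\frac{x_i-t}b\Big)\geq\rho\Big(\frac{y-t}b\Big)+1\quad\text{and}\quad\rho\Big(\frac{x_i+t}b\Big)\geq\rho\Big(\frac{y+t}b\Big)-\frac2B.\]
Since $\rho\leq4$, (P3) gives $\tau\leq7/8+O(1/B)\leq9/10$. If moreover $y=0$, then $t=0$, and $\tau=O(1/B)$ because $\rho(0)=0$. This proves (a) for a suitable absolute constant $C_0$ and all large $B$.

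For $q\leq1/100$ and $e=1,2,3$ respectively, the sum $\sum_jq^{j-1}\log\tau_j^e$ is at most
\[C-(1-48q)\log B,\qquad\frac{2C_0}B-\frac{q^2}{10}+5q^3\log C_0,\qquad C-q^2\log B.\]
All three are negative if we first take $q$ small and then $B$ large.
\end{proof}

\subsection{The initial condition}

From now on $q$, $B$, $\nu$ and $p_*$ are fixed, and $\mu=q\delta_1+(1-q)\delta_M$ with $M\geq4$. Constants may depend on the fixed parameters, but not on $M$ or $p$ unless indicated. Since $M/2\leq m\leq M$ and $A_\mu=M/m\leq2$, the constants in Lemma \ref{lem:moments} are uniform in $M$.

For $p\in{]0,1]}$, let $f_k$ denote the random function $f_\varnothing$ for the tree cut at generation $k$ with pinning probability $p$, without conditioning on $N\geq1$. By (P1), $f_k(rb)>0$ for $|r|\leq k$. We write $\overline f=f/f(0)$.

\begin{prop}\label{prop:start}
Let $\zeta\in{]0,1]}$. For every large $M$, there is $p_0\in{]0,p_*[}$ with the following property. For each $p\in{]0,p_0]}\cup[p_*,1]$, there is an integer $k_0\geq0$ such that $f=f_{k_0}$ satisfies
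\begin{equation}\label{eq:S1}
\E\left[\frac{\|\Upsilon*f\|}{\Upsilon*f(0)}\right]\leq1+\zeta\quad\text{for each }\Upsilon\in\{\delta_0,P_2,U\},
\end{equation}
and
\begin{equation}\label{eq:S2}
\E\left[\sup_{y\neq0}\frac{\nu*f(y)}{\nu*f(0)}\right]\leq1-M^{-4/5}.
\end{equation}
Moreover, $k_0=0$ if $p\geq p_*$, while $k_0\geq1$ and $M^{-3/4}\leq m^{k_0}p/k_0\leq M^{1/4}$ if $p\leq p_0$.
\end{prop}

\begin{proof}
The function $f_0$ equals $\one_{\{0\}}$ with probability $p$, and is constant otherwise. Each kernel $\Upsilon$ is maximal at $0$, and $\nu$ has a strict maximum at $0$. This settles the case $p\geq p_*$.

For small $p$, set $\lambda(k)=m^kp/k$, and note that $M/4\leq\lambda(k+1)/\lambda(k)\leq M$. Let $k_0$ be the first $k\geq1$ with $\lambda(k)\geq M^{-3/4}$. For fixed $M$, we have $k_0\to\infty$ as $p\to0$, and then $\lambda(k_0)\leq M^{1/4}$.

\emph{Step 1: nearly Gaussian functions.} Suppose that $\overline f$ is $(a,2\delta)$-Gaussian. Each $\Upsilon*\gamma_a$ is maximal at $0$; for $\Upsilon=P_2$ this holds because $P_2*\gamma_a$ is positive definite. Its value at $0$ is at least $\Upsilon(0)>0$. For $y\neq0$, we also have
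\[|\nu*(\overline f-\gamma_a)(y)|+|\nu*(\overline f-\gamma_a)(0)|\leq4\delta(1+\sigma^2)(1\wedge ay^2).\]
Using (P5), we can thus fix $\delta=\delta(\nu,\zeta)\leq1/16$ so that, for every $a\geq0$,
\begin{equation}\label{eq:goodevent}
\frac{\|\Upsilon*f\|}{\Upsilon*f(0)}\leq1+\frac\zeta2\quad\text{and}\quad\sup_{y\neq0}\frac{\nu*f(y)}{\nu*f(0)}\leq1-\frac{c_\nu}2(1\wedge a).
\end{equation}

\emph{Step 2: the weight of bad trees.} Let $\eps=\eps(\delta)/17$ and $k_1=\lceil2/\eps\rceil$. Call a tree of height $k\geq k_1$ \emph{good} if $\Lambda\leq\eps$, and \emph{bad} otherwise. Adding one edge above the root multiplies $\Lambda$ by at most $17$. For a good tree, Proposition \ref{prop:thin} therefore shows that $\overline{\nu*f_k}$ is $(N/(\sigma^2(k+1)),\delta)$-Gaussian; this is also true when $N=0$. In particular, its norm is $1$. Define
\[\beta_k=\E\big[\|\overline{\nu*f_k}\|\,;\ \text{the tree of height $k$ is bad}\big].\]
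By \eqref{eq:rec}, $\E\|\overline{f_{k+1}}\|\leq(1+\beta_k)^M$. For any $f\geq0$ with $f(0)>0$, we have $\|\overline{\nu*f}\|\leq\|\overline f\|/\nu(0)$ and $\|\overline f\|\geq1$. As long as $M\beta_k\leq1$, Lemma \ref{lem:moments}(b) then gives
\begin{equation}\label{eq:beta}
\beta_{k+1}\leq\frac{C\lambda(k+1)^2+(1+\beta_k)^M-1}{\nu(0)}\leq C_1\big(\lambda(k+1)^2+M\beta_k\big).
\end{equation}
We claim that for $M$ large, for some constant $C_M$ depending on $M$, and for $p$ small,
\begin{equation}\label{eq:betabound}
\beta_k\leq(2C_1+C_M2^{-k})\,\lambda(k)^2\quad\text{for }k_1\leq k<k_0.
\end{equation}
A bad tree has at least two pinned leaves, and there are finitely many possible trees of height $k_1$. So $\beta_{k_1}/p^2$ is bounded in terms of $M$, which gives \eqref{eq:betabound} for $k=k_1$. Suppose that \eqref{eq:betabound} holds for some $k<k_0$. As $2^{-k}\lambda(k)^2$ increases with $k$ when $M$ is large, we get
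\[M\beta_k\leq2C_1M^{-1/2}+MC_M2^{1-k_0}\leq1.\]
We may thus use \eqref{eq:beta}. Since $C_1M\lambda(k)^2\leq\lambda(k+1)^2/2$ for $M\geq32C_1$, the bound passes to $k+1$. This proves \eqref{eq:betabound}.

\emph{Step 3: conclusion.} In the tree of height $k_0$, let $\mathcal B$ be the event that some child of the root carries a bad subtree. For $p$ small, \eqref{eq:betabound} gives
\begin{equation}\label{eq:badevent}
\E[\|\overline f\|\,;\mathcal B]\leq M\beta_{k_0-1}(1+\beta_{k_0-1})^{M-1}\leq\frac{C\lambda(k_0)^2}M\leq CM^{-1/2}\,(1\wedge\lambda(k_0)).
\end{equation}
On $\mathcal B$, we bound the ratios in \eqref{eq:S1} and \eqref{eq:S2} by $C\|\overline f\|$. Outside $\mathcal B$, Lemma \ref{lem:product} shows that $\overline f$ is $(a,2\delta)$-Gaussian with $a=N/(\sigma^2k_0)$, so \eqref{eq:goodevent} applies. This proves \eqref{eq:S1} for $M$ large.

For $p$ small we have $m^{k_0}p\geq1$, and Lemma \ref{lem:moments}(c) gives $\E[1\wedge a]\geq c\,(1\wedge\lambda(k_0))$. By \eqref{eq:goodevent} and \eqref{eq:badevent}, the left-hand side of \eqref{eq:S2} is at most $1-(c'-CM^{-1/2})(1\wedge\lambda(k_0))$ for some $c'>0$. Since $\lambda(k_0)\geq M^{-3/4}$, this is at most $1-M^{-4/5}$ for $M$ large.
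\end{proof}

\subsection{Propagation of the wave}

We first fix the remaining parameters. By Lemma \ref{lem:drift}(b), we can choose $\theta\in{]0,1[}$ so small that $q(\mathrm e^2K)^\theta<1$ and $\sum_jq_j(\tau_j^e)^\theta<1$ for $e=1,2,3$. Let $\tau_*=\nu(b)/\nu(0)<1$. We then choose $\zeta\in{]0,1[}$ so that, for $e=1,2,3$,
\begin{equation}\label{eq:zeta}
\sum_{j\geq1}q_j\big((\tau_j^e)^\theta+\zeta K^{j\theta}\big)\leq1-\zeta\quad\text{and}\quad(1-q)(\tau_*^\theta+\zeta K^\theta)+q(1+\zeta)\leq1-\zeta.
\end{equation}
Let $p$ and $k_0$ be as in Proposition \ref{prop:start}, for this value of $\zeta$.

For $i\geq1$, let $g_i=\nu*f_{k_0+i-1}$, and let $h_i$ be a product of $M$ independent copies of $g_i$. In law, $f_{k_0+i}$ equals $g_i$ with probability $q$ and $h_i$ with probability $1-q$. Following the path down to the first hub, we see that the law of $g_i$ is the mixture
\begin{equation}\label{eq:mixture}
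g_i=\begin{cases}P_j*h_{i-j}&\text{with probability }q_j,\quad1\leq j<i,\\P_i*f_{k_0}&\text{with probability }q^{i-1}.\end{cases}
\end{equation}
Let $L\geq b$ be the largest point of the support of $\nu$. We measure the part of $h_i$ outside $X_i$ by
\[\mathcal E_i=\sup_{y\notin X_i}\frac{w_i(y)h_i(y)}{h_i(x_i)},\qquad\text{where}\quad w_i(y)=\exp\left(i\wedge\frac{\big||y|-x_i\big|}L\right).\]

\begin{prop}\label{prop:wave}
There is a constant $C_2$ such that, for every large $M$, every $p\in{]0,p_0]}\cup[p_*,1]$ and every $i\geq1$,
\[\E\big[\mathcal E_i^\theta\big]\leq\zeta\quad\text{and}\quad\E\left[\left(\frac{\|w_ig_i\|}{g_i(x_i)}\right)^\theta\right]\leq C_2.\]
\end{prop}

\begin{proof}
We argue by induction, assuming the first bound for all indices less than $i$. We repeatedly use Jensen's inequality and $(x+y)^\theta\leq x^\theta+y^\theta$.

\emph{Step 1: the weighted bound on $g_i$.} Let $1\leq j<i$ and $h=h_{i-j}$. Since $h$ is even, \eqref{eq:crude} gives
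\begin{equation}\label{eq:denominator}
P_j*h(x_i)\geq K^{-j}\max_{X_{i-j}}h.
\end{equation}
We have $w_i(y)\leq\mathrm e^{2j}w_{i-j}(y-x)$ for $|x|\leq jL$, and $w_{i-j}\leq\mathrm e$ on $X_{i-j}$. Hence
\[\frac{\|w_i\cdot(P_j*h)\|}{P_j*h(x_i)}\leq(\mathrm e^2K)^j(\mathrm e+\mathcal E_{i-j}).\]
For the last term of \eqref{eq:mixture}, the corresponding ratio is at most $(\mathrm eK)^i\|\overline{f_{k_0}}\|$. Using \eqref{eq:S1} and $q(\mathrm e^2K)^\theta<1$, we obtain the second bound of the proposition, with $C_2$ independent of $i$, $M$ and $p$.

\emph{Step 2: each child penalises the wrong heights.} For $A\subset\Z$, set
\[\Phi_i(A)=\E\left[\left(\sup_{y\in A}\frac{g_i(y)}{g_i(x_i)}\right)^\theta\right].\]
Let $i\geq3$, and let $A=A_i^e$ be non-empty. For $j<i$, split $h=h_{i-j}$ into its restrictions to $X_{i-j}$ and to the complement. The second part is at most $\mathcal E_{i-j}h(x_{i-j})$ everywhere. By Lemma \ref{lem:drift}(a) and \eqref{eq:denominator},
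\[\sup_{y\in A}\frac{P_j*h(y)}{P_j*h(x_i)}\leq\tau_j^e+K^j\mathcal E_{i-j}.\]
For the last term of \eqref{eq:mixture}, we have
\[\E\left[\frac{\|P_i*f_{k_0}\|}{P_i*f_{k_0}(x_i)}\right]\leq\tau_i^e.\]
Indeed, for $e=1$ this follows from \eqref{eq:crude} and from \eqref{eq:S1} with $\Upsilon=\delta_0$. For $e\in\{2,3\}$ we have $i\geq4$, and it follows from (P4) and from \eqref{eq:S1} with $\Upsilon=U$. In each case $\tau_i^e\leq\tau_j^e$ for $j\geq i$, and $q^{i-1}=\sum_{j\geq i}q_j$. The first inequality in \eqref{eq:zeta} therefore gives $\Phi_i(A_i^e)\leq1-\zeta$.

For $i=2$, the same splitting of $h_1$ bounds the ratio on $\Z\setminus\{0\}$ by $\tau_*+K\mathcal E_1$. With \eqref{eq:S1} for $\Upsilon=P_2$ and the second inequality in \eqref{eq:zeta}, we get $\Phi_2(\Z\setminus\{0\})\leq1-\zeta$. For $i=1$, \eqref{eq:S2} gives $\Phi_1(\Z\setminus\{0\})\leq1-\theta M^{-4/5}$.

\emph{Step 3: the product over the children.} For $M$ large, we have covered $\Z\setminus X_i$ by at most three sets $A$ with $\Phi_i(A)\leq1-\theta M^{-4/5}$. On each of them, we attach the weight $w_i$ to one of the $M$ independent factors of $h_i$, and bound the supremum of the product by the product of the suprema. This yields
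\[\E\big[\mathcal E_i^\theta\big]\leq3C_2\big(1-\theta M^{-4/5}\big)^{M-1},\]
which is at most $\zeta$ for $M$ large, uniformly in $i$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $M$ as in Proposition \ref{prop:wave}. For $n$ large, $p=p_n$ lies in ${]0,p_0]}\cup[p_*,1]$. Set $i=n-k_0$. We have $i\sim\log_m\lambda_n$. This is clear when $k_0=0$. Otherwise, $\lambda(k_0)$ stays between two positive constants while $\lambda(n)=\lambda_n\to\infty$. So $i\geq1$ for $n$ large, and the claim follows from
\[\frac{m^i}{1+i}\leq\frac{\lambda_n}{\lambda(k_0)}=\frac{m^ik_0}{k_0+i}\leq m^i.\]

The law of $f_n$ is a mixture of those of $g_i$ and $h_i$. By Proposition \ref{prop:wave}, the variables
\[\Xi_n=\sup_{y\notin X_i}\frac{w_i(y)f_n(y)}{f_n(x_i)}\]
are therefore tight. On the event $N_n\geq1$, whose probability tends to $1$, we have $\pi_n(y)\leq\Xi_n/w_i(y)$ for $y\notin X_i$. We use this bound for $|y|\leq i^2$, and Chebyshev's inequality beyond. For $n$ large, this gives
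\[\pi_n\left(\left\{y:\big||y|-x_i\big|\geq\sqrt i\right\}\right)\leq3i^2\,\mathrm e^{-\sqrt i/L}\,\Xi_n+\frac{V_n}{i^4}.\]
The right-hand side tends to zero in probability, by Theorem \ref{thm:main}(iii). Since $x_i\sim b\log_m\lambda_n$, the theorem follows.
\end{proof}

\begin{rem}\label{rem:regular}
On the $m$-ary tree with all the leaves pinned, the recursion is $f_{k+1}\propto(\nu*f_k)^m$, which is the power method of Boyd \cite{Boyd}. Normalise the $f_k$ in $\ell^{1+1/m}$. Then $f_{k+1}$ is the unique maximiser of $\langle\,\cdot\,,\nu*f_k\rangle$ on the unit sphere. Since $\nu$ is symmetric, $\langle f_{k+1},\nu*f_k\rangle\geq\langle f_k,\nu*f_{k-1}\rangle$, with equality only if $f_{k+1}=f_{k-1}$. So this recursion cannot translate a fixed profile at non-zero speed. This is why our construction uses paths of several lengths.
\end{rem}

\appendix

\section{Local limit estimates for a single path}\label{app}

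\begin{proof}[Proof of Lemma \ref{lem:path}]
By symmetry $2s\in d\Z$, so $\hat\nu(t+2\pi/d)=\pm\hat\nu(t)$. Since $\ell$ is even, $\LL_\ell=d\Z$, and $\hat\nu^\ell$ is non-negative, of class $C^2$ and $(2\pi/d)$-periodic. Fourier inversion gives
\[P_\ell(y)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\hat\nu(t)^\ell\cos(yt)\,\mathrm dt\quad\text{for }y\in d\Z.\]
Hence $\phi_n=P_\ell/P_\ell(0)$ on $d\Z$.

We have $\hat\nu(t)=1-\sigma^2t^2/2+o(t^2)$ near zero. Because $d$ is the span, $|\hat\nu(t)|\leq e^{-ct^2}$ on $[-\pi/d,\pi/d]$. It follows that $P_\ell(0)\asymp n^{-1/2}$, and that the density of $\sigma\sqrt n\,\vartheta$ converges pointwise to the standard Gaussian density while being at most $Ce^{-ct^2}$. This gives the bound on the fourth moment. Let $\psi_n$ be the difference of the two densities. As $\int\psi_n=0$, we have, with $z=y^2/(\sigma^2n)$,
\[\big|\phi_n(y)-e^{-z/2}\big|=\left|\int\big(1-\cos(t\sqrt z)\big)\psi_n(t)\,\mathrm dt\right|\leq(1\wedge z)\int(2+t^2)|\psi_n(t)|\,\mathrm dt.\]
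The last integral tends to zero by dominated convergence, and we take it as $\delta_n$.

Finally, $|(\hat\nu^\ell)''(t)|\leq(\ell^2\sigma^4t^2+\ell\sigma^2)e^{-c(\ell-2)t^2}$ on $[-\pi/d,\pi/d]$. Two integrations by parts give $y^2P_\ell(y)\leq C\sqrt n$, that is, $\phi_n(y)\leq C/z$ on $d\Z$. Lemma \ref{lem:product} gives $\phi_n(y)\leq e^{-(1\wedge z)/4}$. Together, these two bounds yield $\phi_n(y)\leq1/(1+c_0z)$ for a small constant $c_0$.
\end{proof}

\end{document}
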